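\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,slashed}
\newcommand{\Tr}{\mathrm{Tr}}

\begin{document}

\title{Light-Front Zero Modes for Spin-1 and Higher-Spin Particles\\ with a General Vertex}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In several models of a vector meson, the plus component of the electromagnetic current at $q^+=0$ has a zero mode only in the helicity $0\to0$ element. We obtain all the zero modes in closed form for a quark--antiquark state of any integer spin and any Dirac structure, provided the covariant vertex is bounded and has a limit at large light-front energy. They depend on only two functions, $a_0$ and $a_1$. The $0\to0$ rule holds if and only if $a_1=0$. Otherwise the Grach--Kondratyuk prescription needs corrections, which we give. For spin $j\ge2$, all $2j+1$ form factors can always be extracted free of zero modes. The functions $a_0$ and $a_1$ are fixed by the end point of the valence wave function, and they vanish for regular solutions of ladder boson-exchange equations.
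\end{abstract}

\section{Introduction}

A central task of hadron physics is to compute the form factors of a bound state from its quark structure. The light front~\cite{Dirac,BPP} is well suited to this task, because at $q^+=0$ the plus component of the current is expected to come from the valence region alone. For spin-1 particles this expectation fails. Terms concentrated at an end point of the longitudinal momentum, the zero modes, are needed to restore rotational symmetry~\cite{MF97,MSFS}.

Bakker, Choi and Ji~\cite{BCJ} showed that for a $\gamma^\mu$ vertex only the helicity $0\to0$ element has a zero mode, and they computed it. The prescription of Grach and Kondratyuk (GK)~\cite{GK} does not use that element and is then exact. The rule was extended to derivative couplings by Choi and Ji~\cite{CJ}, and to symmetric vertices by de Melo and Frederico~\cite{MF12}. It is the main result of de Melo, da Silva, Mello and Frederico~\cite{source}. Later work showed that all the usual prescriptions agree once this zero mode is included~\cite{M19}, and treated the minus component~\cite{M23}. Jaus~\cite{Jaus}, however, argued that a derivative coupling also gives a zero mode in the magnetic form factor. Recent analyses of pseudoscalar transitions likewise proceed with a specified vertex~\cite{Choi26}.

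These spin-1 studies all use the structures $\gamma^\mu$ and $k^\mu$, two of the eight that a vector meson allows. They do not say which property of a vertex makes the rule true, or what replaces the rule at higher spin. Reference~\cite{MF12} also left open whether zero modes arise in QCD or in meson-exchange models.

In this work the Dirac structure and the spin are left arbitrary. We derive a helicity selection rule for all vertices of power growth, Eq.~(\ref{rule}), and the exact zero modes for bounded vertices, Eq.~(\ref{main}). These give a necessary and sufficient condition for the $0\to0$ rule, corrected GK formulas, and an extraction without zero modes for higher spins. We then relate the zero modes to the valence wave function and to the interaction kernel. The link between delta-function terms and the high-energy limit of a quark--hadron amplitude is an old idea~\cite{BGJ}. The new step is to constrain that limit by rotational covariance.

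\section{The Model}

Consider a state of mass $M$ and integer spin $j\ge1$, made of a quark and an antiquark of mass $m$. We use $a^\pm=a^0\pm a^3$ and the Breit frame with $q^\pm=0$, $\vec q_\perp=(Q,0)$ and $\eta=Q^2/4M^2$. The struck quark has momenta $\ell$ and $\ell'=\ell+q$, and the spectator has $k=p-\ell$. In the impulse approximation, the matrix elements between light-front helicity states are
\begin{equation}
I_{\lambda'\lambda}=\frac{-i}{2p^+}\int\frac{d^4\ell}{(2\pi)^4}\,F,\qquad
F=\Tr\big[\bar\Gamma_{\lambda'}(\ell',p')S(\ell')\gamma^+S(\ell)\Gamma_\lambda(\ell,p)S(-k)\big],
\label{loop}
\end{equation}
with $S(\ell)=(\slashed\ell+m)/(\ell^2-m^2+i\varepsilon)$. Regulators and normalization are included in $\Gamma$.

The vertex is a Lorentz-covariant function of $\gamma^\mu$, $\ell$ and $p$. It is linear in the polarization tensor $\epsilon_\lambda$ and continuous for $\varepsilon>0$. In $\bar\Gamma$ the order of the Dirac matrices is reversed and $\epsilon\to\epsilon^*$. We write the formulas for natural parity, where no $\gamma_5$ appears. The opposite parity, $\Gamma\to\Gamma\gamma_5$, only changes the sign of $m$ in the numerator of $S(-k)$, which affects neither Eq.~(\ref{rule}) nor Eq.~(\ref{main}).

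We introduce $y=\ell^+/p^+$ and $v=p^+\ell^-$, so that $d^4\ell=\frac12\,dy\,dv\,d^2\ell_\perp$ and
\begin{equation}
\ell^2=yv-\ell_\perp^2,\qquad \ell'^2=yv-\ell_\perp'^2,\qquad k^2=(1-y)(p^+p^--v)-k_\perp^2 .
\end{equation}
The light-front energy is integrated first, at fixed $\vec\ell_\perp$ and $\varepsilon>0$. The result,
\begin{equation}
H(y)=\lim_{V\to\infty}\int_{-V}^{V}dv\,F,
\end{equation}
is a distribution in $y$. Terms of $H$ concentrated at a point are the zero modes. The rest is the regular part, which is what the usual residue calculation at fixed $y$ gives. We then integrate over $y$ and $\vec\ell_\perp$, let $\varepsilon\to0$, and write
\begin{equation}
I_{\lambda'\lambda}=I^R_{\lambda'\lambda}+Z_{\lambda'\lambda}.
\end{equation}
The regulator is assumed to make these last integrals converge.

We call a vertex \emph{causal} if it is analytic and bounded in the lower half of the $v$ plane for $y<0$, and in the upper half for $y>1$, as Feynman denominators are. Then $I^R$ is the contribution of the valence region $0<y<1$. The linear denominator $p\cdot k+mM-i\varepsilon$ of Refs.~\cite{MF97,source} has its pole in the lower half plane for every $y$, so contour closing does not remove $y<0$. Any contribution from that region belongs to $I^R$ and is not a zero mode.

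The vertices are restricted by two conditions, stated in the rest frame. Put
\begin{equation}
\nu=1+|v|,\qquad w=\frac{\nu}{1+|y(1-y)v|}.
\end{equation}
All estimates below hold for $y$ and $\vec\ell_\perp$ in bounded sets, with constants that may depend on those sets and on $\varepsilon$.

\medskip\noindent
\textbf{(A)} For some \emph{growth index} $N\ge0$ and all $\lambda$,
\begin{equation}
\|\gamma^+\Gamma_\lambda\|+\|\Gamma_\lambda\gamma^+\|\le C\nu^N,\qquad \|\Gamma_\lambda\|\le Cw\,\nu^N .
\label{A}
\end{equation}
\textbf{(B)} The index is $N=0$ and, for $|y|\le\frac12$ and some $0<\delta<1$,
\begin{equation}
\gamma^+\Gamma_\lambda\gamma^+=2E_\lambda(\ell^2,\vec\ell_\perp)\,\gamma^++O\big(|y|^\delta+\nu^{-\delta}\big).
\label{B}
\end{equation}
Here $E_\lambda$ is bounded and analytic for $\mathrm{Im}\,\ell^2>0$, and continuous up to the real axis.

\medskip
Any matrix $\gamma^+X\gamma^+$ equals $\gamma^+$ times a combination of $1,\gamma^1,\gamma^2,\gamma^1\gamma^2$, and $E_\lambda$ is taken to be such a combination. Condition (B) says that the vertex has a limit when $v\to\infty$ at fixed quark virtuality. Every bounded vertex has $N=0$. The factor $w$ also allows a term along $\gamma^+$ to grow as it does in a quark propagator.

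Both conditions are easily checked for the factors
\begin{equation}
\frac{1}{\ell^2-\mu^2+i\varepsilon},\quad
\frac{1}{k^2-\mu^2+i\varepsilon},\quad
\frac{k^\alpha}{p\cdot k+mM-i\varepsilon},\quad
\frac{\ell^\alpha}{(\ell^2-\mu^2+i\varepsilon)(k^2-\mu^2+i\varepsilon)},
\label{blocks}
\end{equation}
and for their images under $k\leftrightarrow\ell$. Each is bounded, and for $|y|\le\frac12$ each differs from a function of $\ell^2$ by $O(|y|+\nu^{-1})$. This property survives sums and products. Hence any covariant polynomial in these factors, $\gamma^\mu$ and $p^\mu$ satisfies (A) and (B). This class contains the manifestly covariant vertices of Refs.~\cite{MF97,BCJ,CJ,MF12,source}, with a smeared photon vertex absorbed into $\Gamma$. Through the last factor in Eq.~(\ref{blocks}), it also contains causal vertices with every Dirac structure of every spin.

\section{Electromagnetic Form Factors}

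For spin 1, the four independent elements obey the angular condition~\cite{GK}
\begin{equation}
\Delta=(1+2\eta)I_{11}+I_{1-1}-\sqrt{8\eta}\,I_{10}-I_{00}=0 .
\label{ang}
\end{equation}
The GK prescription gives the charge, magnetic and quadrupole form factors as
\begin{align}
G_0&=\tfrac13\big[(3-2\eta)I_{11}+2\sqrt{2\eta}\,I_{10}+I_{1-1}\big],\nonumber\\
G_1&=2\big[I_{11}-I_{10}/\sqrt{2\eta}\big],\label{GK}\\
G_2&=\tfrac{2\sqrt2}{3}\big[-\eta I_{11}+\sqrt{2\eta}\,I_{10}-I_{1-1}\big].\nonumber
\end{align}
We first find the zero modes for general $j$, and then return to these formulas.

\subsection{Helicity selection rule}

Let $n_\lambda=\max(|\lambda|-1,0)$. We show that, for every vertex obeying (A),
\begin{equation}
Z_{\lambda'\lambda}=0\qquad\text{whenever}\qquad n_{\lambda'}+n_\lambda>2N .
\label{rule}
\end{equation}

In the rest frame and for large $|v|$, the three-momentum $\vec\ell$ makes an angle $O(1/v)$ with the third axis. Write $\ell=R\hat\ell$, where $\hat\ell_\perp=0$ and $R$ is a rotation by that angle. The variables $y$ and $v$ change by $O(1/v)$, the invariant $\ell^2$ is unchanged, and $w$ changes by a bounded factor. Covariance gives
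\begin{equation}
\Gamma_\lambda(\ell)=\sum_\sigma D^j_{\sigma\lambda}(R^{-1})\;U\,\Gamma_\sigma(\hat\ell)\,U^{-1}.
\label{rot}
\end{equation}
Here $U=1+O(1/v)$ is the spinor rotation, and $D^j_{\sigma\lambda}=O(|v|^{-|\lambda-\sigma|})$.

Rotations about the third axis leave $\hat\ell$ fixed, so
\begin{equation}
\big[\tfrac i2\gamma^1\gamma^2,\Gamma_\sigma(\hat\ell)\big]=\sigma\,\Gamma_\sigma(\hat\ell).
\label{weight}
\end{equation}
On $4\times4$ matrices this commutator has only the eigenvalues $0,\pm1$. Thus $\Gamma_\sigma(\hat\ell)=0$ for $|\sigma|\ge2$. The terms from $U-1$ cost a factor $w/|v|\le C$. Equation~(\ref{rot}) therefore shows that $\Gamma_\lambda$ obeys Eq.~(\ref{A}) with the improved exponent $N-n_\lambda$. The same holds for $\bar\Gamma_\lambda$, since $\epsilon^*_\lambda=(-1)^\lambda\epsilon_{-\lambda}$.

The helicity states in the Breit frame are reached by light-front boosts. These preserve $y$ and $\ell^2$ and shift $v$ and $\vec\ell_\perp$ by bounded amounts. Their spinor matrices satisfy $\gamma^+B=B^{-1}\gamma^+=\sqrt{p^+/M}\,\gamma^+$. The bounds therefore carry over, and $\gamma^+\Gamma\gamma^+$ is multiplied by $p^+/M$.

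Put $\kappa=2N-n_\lambda-n_{\lambda'}$ and
\begin{equation}
F=\frac{T}{(\ell^2-m^2+i\varepsilon)(\ell'^2-m^2+i\varepsilon)} .
\end{equation}
Each of these two denominators has modulus at least $c(1+|yv|)$. The spectator denominator has modulus at least $c(1+|(1-y)v|)$. We estimate $T$ in two regions.

\emph{Region $|y|\le\frac12$.} Use $(\gamma^+)^2=0$ and $\gamma^+\gamma^-\gamma^+=4\gamma^+$, and let $\slashed\ell_\perp=-\vec\ell_\perp\cdot\vec\gamma_\perp$. Then
\begin{align}
T&=\tfrac14\Tr\big[\bar W'\gamma^-W\,S(-k)\big],\nonumber\\
W&=\gamma^+(\slashed\ell+m)\Gamma_\lambda=(m-\slashed\ell_\perp)\gamma^+\Gamma_\lambda+\tfrac12yp^+\gamma^+\gamma^-\Gamma_\lambda,
\label{W}
\end{align}
with $\bar W'=\bar\Gamma_{\lambda'}(\slashed\ell'+m)\gamma^+$. In this region $|y|w\le C$, so $W=O(\nu^{N-n_\lambda})$, and similarly for $\bar W'$. The spectator propagator is bounded:
\begin{equation}
S(-k)=-\frac{\gamma^+}{2p^+(1-y)}+O(\nu^{-1}).
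\label{spec}
\end{equation}
Hence
\begin{equation}
|F|\le C\nu^\kappa(1+|yv|)^{-2}.
\label{b1}
\end{equation}

\emph{Region $|y|\ge\frac12$.} The matrix $(\slashed\ell'+m)\gamma^+(\slashed\ell+m)$ does not depend on $v$. The remaining numerator, $\Gamma(m-\slashed k)\bar\Gamma$, has three parts.
\begin{itemize}
\item The $\gamma^+$ part has a coefficient $O(\nu)$ and contains $\Gamma\gamma^+\bar\Gamma=\frac14(\Gamma\gamma^+)\gamma^-(\gamma^+\bar\Gamma)=O(\nu^\kappa)$.
\item The $\gamma^-$ part is $O(|1-y|w^2\nu^\kappa)=O(w\nu^\kappa)$.
\item In the mass and transverse part we insert $1=\frac14(\gamma^+\gamma^-+\gamma^-\gamma^+)$. Each term then has a $\gamma^+$ next to one vertex, so this part is $O(w\nu^\kappa)$.
\end{itemize}
Since $w\le\nu$,
\begin{equation}
|F|\le C\nu^{\kappa-1}\big(1+|(1-y)v|\big)^{-1}.
\label{b2}
\end{equation}

Integrated over $y$, the bounds (\ref{b1}) and (\ref{b2}) give $O(\nu^{\kappa-1})$ and $O(\nu^{\kappa-2}\ln(1+\nu))$. For $\kappa<0$, $F$ is thus absolutely integrable in $(y,v)$ over any bounded range of $y$. Then $H$ is an ordinary function, which proves Eq.~(\ref{rule}). For $\kappa=0$, the same bounds show that a zero mode can occur only at $y=0$.

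\subsection{The zero modes in closed form}

Now assume (B). Let $v\to\infty$ in Eq.~(\ref{rot}) at fixed $\ell^2$ and $\vec\ell_\perp$. By Eq.~(\ref{A}),
\[
\gamma^+\Gamma_\lambda(\ell)\gamma^+=\gamma^+\Gamma_\lambda(\hat\ell)\gamma^++O(1/v).
\]
So $E_\lambda$ does not depend on $\vec\ell_\perp$, and it obeys Eq.~(\ref{weight}). It follows that $E_0$ is a combination of $1$ and $\gamma^1\gamma^2$, and that $E_{\pm1}\propto\pm\gamma^1+i\gamma^2$.

The reflection $\gamma^2\to-\gamma^2$, $\epsilon_\lambda\to(-1)^\lambda\epsilon_{-\lambda}$ removes the $\gamma^1\gamma^2$ term and relates $\lambda=\pm1$. Whatever the spin and the number of Dirac structures, only two functions remain:
\begin{equation}
E_\lambda=a_{|\lambda|}(\ell^2)\,t_\lambda,\qquad t_0=1,\qquad t_{\pm1}=\frac{\pm\gamma^1+i\gamma^2}{\sqrt2},
\end{equation}
and $E_\lambda=0$ for $|\lambda|\ge2$. They are read off in the rest frame from
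\begin{equation}
a_{|\lambda|}(\ell^2)=\lim_{v\to\infty}\tfrac14\Tr\big[t_\lambda^\dagger\gamma^+\Gamma_\lambda\big]\qquad(\ell^2\text{ fixed}).
\label{adef}
\end{equation}
Thus $a_0$ is the limiting vector coupling and $a_1$ is the limiting tensor coupling. As usual below threshold, we take them to be real and continuous for $\ell^2\le0$ when $\varepsilon\to0$. A prime will denote the argument $\ell'^2$.

Insert Eq.~(\ref{spec}) in Eq.~(\ref{W}). Up to $O(|y|^\delta+\nu^{-\delta})$,
\[
T=-\frac{1}{32p^+}\Tr\big[(\gamma^+\bar W')\gamma^-(W\gamma^+)\gamma^-\big],\qquad
W\gamma^+=\frac{2p^+}{M}(m-\slashed\ell_\perp)E_\lambda\gamma^+ .
\]
For a matrix $X$ built from $\gamma^1$ and $\gamma^2$, one has $\gamma^0X^\dagger\gamma^0\gamma^-=\gamma^-X^\dagger$ and $\Tr[\gamma^+\gamma^-X]=2\Tr X$. Therefore $T=T^\infty+O(|y|^\delta+\nu^{-\delta})$, with
\begin{equation}
T^\infty=-\frac{p^+}{M^2}\,a'_{|\lambda'|}a_{|\lambda|}\,
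\Tr\big[t_{\lambda'}^\dagger(m+\slashed\ell'_\perp)(m-\slashed\ell_\perp)t_\lambda\big].
\label{Tinf}
\end{equation}

The error contributes at most $C(|y|^\delta+\nu^{-\delta})(1+|yv|)^{-2}$ to $F$. This is absolutely integrable: integrate the first term over $v$ first, and the second over $y$ first. The leading term of $F$ is a function $f(u)$ of $u=yv$ alone. It is analytic in the upper half plane and is $O(u^{-2})$ there. For any such function,
\begin{equation}
\lim_{V\to\infty}\int_{-V}^Vdv\,f(yv)=2\pi i\,\delta(y)\int_{-\infty}^0du\,f(u).
\label{delta}
\end{equation}
For a double pole this is the formula of Yan~\cite{Yan}, and the coefficient is the one given by a Wick rotation.

To prove Eq.~(\ref{delta}), write the integral as $V\phi(Vy)$ with $\phi(s)=s^{-1}\int_{-s}^sf\,du$. Since $\int f\,du=0$ over the real line, $\phi$ is bounded and $O(s^{-2})$. The limit is therefore $\delta(y)\int\phi\,ds$. An integration by parts gives $\int\phi\,ds=-2\int f\ln|u|\,du$. Finally, $\int f\ln(u+i0)\,du=0$ gives $\int f\ln|u|\,du=-i\pi\int_{-\infty}^0f\,du$.

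It remains to take the trace in Eq.~(\ref{Tinf}). We have
\[
(m+\slashed\ell'_\perp)(m-\slashed\ell_\perp)=m^2+\vec\ell_\perp\cdot\vec\ell^{\,\prime}_\perp-mQ\gamma^1-Q\ell_{\perp2}\gamma^1\gamma^2 .
\]
The last term is odd in $\ell_{\perp2}$ and integrates to zero. Also $\Tr[t_1^\dagger t_1]=4$, $\Tr[t_1^\dagger\gamma^1]=2\sqrt2$ and $t_{-1}t_1^\dagger=0$. Define
\begin{equation}
\langle X\rangle=\frac{1}{8\pi^3M^2}\int d^2\ell_\perp\int_{-\infty}^0du\,\frac{X}{(m^2-\ell^2)(m^2-\ell'^2)},
\end{equation}
with $\ell^2=u-\ell_\perp^2$ and $\ell'^2=u-\ell_\perp'^2$, both spacelike. \emph{For every integer spin and every vertex obeying (A) and (B), the zero modes are}
\begin{equation}
\boxed{\;
\begin{aligned}
Z_{00}&=-\big\langle(m^2+\vec\ell_\perp\cdot\vec\ell^{\,\prime}_\perp)\,a_0'a_0\big\rangle, &\qquad
Z_{10}&=mM\sqrt{2\eta}\,\langle a_1'a_0\rangle,\\
Z_{11}&=-\big\langle(m^2+\vec\ell_\perp\cdot\vec\ell^{\,\prime}_\perp)\,a_1'a_1\big\rangle, &
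Z_{1-1}&=0 .
\end{aligned}\;}
\label{main}
\end{equation}
The other elements with $|\lambda|,|\lambda'|\le1$ follow from $Z_{\lambda\lambda'}=Z_{-\lambda'-\lambda}=(-1)^{\lambda'-\lambda}Z_{\lambda'\lambda}$. All remaining elements vanish. For the $\gamma^\mu$ vertex, $Z_{00}$ is the zero mode computed in Ref.~\cite{BCJ}.

At $Q=0$, put $t=m^2-\ell^2$ and integrate over $\vec\ell_\perp$ at fixed $t$. This gives
\begin{equation}
Z_{\lambda\lambda}(0)=-\frac{1}{16\pi^2M^2}\int_{m^2}^\infty dt\,\Big(1-\frac{m^4}{t^2}\Big)\big[a_{|\lambda|}(m^2-t)\big]^2 .
\label{zero}
\end{equation}
The integrand is non-negative, so no cancellation is possible. \emph{The zero modes are confined to the $0\to0$ element if and only if $a_1$ vanishes on the spacelike axis. They are absent altogether if and only if $a_0$ vanishes there as well.}

\subsection{Spin-1 particles}

Let $G_i^R$ be the GK form factors computed from $I^R$. Equations~(\ref{GK}) and (\ref{main}) give the full form factors,
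\begin{align}
G_0&=G_0^R+\big(1-\tfrac23\eta\big)Z_{11}+\tfrac43\eta\,mM\langle a_1'a_0\rangle,\nonumber\\
G_1&=G_1^R+2Z_{11}-2mM\langle a_1'a_0\rangle,\label{corr}\\
G_2&=G_2^R-\tfrac{2\sqrt2}{3}\eta\,\big[Z_{11}-2mM\langle a_1'a_0\rangle\big].\nonumber
\end{align}
The uncorrected prescription is thus exact if and only if $a_1=0$. When $a_1\neq0$, it fails even for the total charge.

A vertex made of $\slashed\epsilon$ and the unit matrix contains no term with two Dirac matrices, so Eq.~(\ref{adef}) gives $a_1=0$. This recovers the results for the covariant vertices of Refs.~\cite{BCJ,CJ,MF12,source}. The rule already fails for the familiar nonrelativistic spin projector $(1+\slashed p/M)\slashed\epsilon$, as Table~\ref{tab} shows. For that vertex $Z_{00}(0)=Z_{11}(0)\ne0$. Its valence part therefore satisfies the angular condition at $Q=0$ and still gives the wrong charge.

\begin{table}[ht]
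\centering
\caption{Zero modes of some spin-1 vertices. Here $\Lambda$ is a product of factors $(\ell^2-\mu^2+i\varepsilon)^{-1}$, and $g$ is the bounded coefficient of the unit matrix.}
\label{tab}
\medskip
\begin{tabular}{|l|c|c|l|}
\hline
Vertex & $a_0$ & $a_1$ & Nonzero elements\\
\hline
$\Lambda\slashed\epsilon+g$ \ \cite{BCJ,CJ,source} & $\Lambda$ & $0$ & $Z_{00}$\\
$[\Lambda(\ell^2)+\Lambda(k^2)]\slashed\epsilon+g$ \ \cite{MF12} & $\Lambda$ & $0$ & $Z_{00}$\\
$\Lambda\,\slashed p\slashed\epsilon/M$ & $0$ & $\Lambda$ & $Z_{11}$\\
$\Lambda\,(1+\slashed p/M)\slashed\epsilon$ & $\Lambda$ & $\Lambda$ & $Z_{00},\ Z_{10},\ Z_{11}$\\
any of these times $\Lambda(k^2)$ & $0$ & $0$ & none\\
\hline
\end{tabular}
\end{table}

The sign and normalization of Eq.~(\ref{zero}) can be checked without Eq.~(\ref{delta}). Take $Q=0$ and $M<2m$, with regulator masses above $m$, and evaluate the valence part at the spectator pole. With $s=t+yM^2$ and $b=\ell_\perp^2=(1-y)s-m^2$,
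\begin{equation}
I^R_{\lambda\lambda}(0)=\frac1{16\pi^2}\int_{0<y<1,\;b\ge0}dt\,dy\;\frac{\Lambda^2}{t^2}\,y\Sigma_\lambda .
\end{equation}
Here $\Lambda^2\Sigma_\lambda=\Tr[\bar\Gamma_\lambda(\slashed\ell_{\rm on}+m)\Gamma_\lambda(\slashed k-m)]$, and $\ell_{\rm on}$ is $\ell$ with its minus component put on shell. The traces are
\begin{align*}
\Gamma=\Lambda\slashed\epsilon:&\quad y\Sigma_1=2s-4yb, & y\Sigma_0&=2(1-y)(s+yM^2)^2/M^2,\\
\Gamma=\Lambda\slashed p\slashed\epsilon/M:&\quad y\Sigma_0=2s-8yb, & y\Sigma_1&=2(1-y)(y^2M^2+s^2/M^2)+4m^2y .
\end{align*}
In both cases the difference is a total derivative,
\begin{equation}
\pm y(\Sigma_0-\Sigma_1)=\frac{\partial}{\partial y}\Big\{b\,\Big[3y^2+\frac{(t-M^2)y-t-m^2}{M^2}\Big]\Big\},
\end{equation}
with the upper sign for the first vertex. Only the boundary $y=0$, $t\ge m^2$ contributes, and it gives $(t^2-m^4)/M^2$. Thus $I^R_{00}-I^R_{11}$ equals $-Z_{00}(0)$ for the first vertex and $Z_{11}(0)$ for the second. This is exactly what Eq.~(\ref{ang}) requires.

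\subsection{Higher spins}

A state of spin $j$ has $2j+1$ form factors $F_1,\dots,F_{2j+1}$. Lorc\'e~\cite{Lorce} showed that they are determined by the $2j+1$ elements $I_{j\lambda}$. For $j=1$ these are the elements used by GK.

In his notation, put $\mathcal E(\tau)=\sum_{r=0}^jF_{2r+1}\tau^r$ and $\mathcal M(\tau)=\sum_{r=0}^{j-1}F_{2r+2}\tau^r$. By the binomial theorem, his Eq.~(12) is equivalent to
\begin{equation}
P(\zeta)\equiv\sum_{n=0}^{2j}\binom{2j}{n}^{1/2}\zeta^nI_{j,j-n}
=X^j\mathcal E(\tau)-\sqrt\eta\,\zeta X^{j-1}\mathcal M(\tau),
\end{equation}
where $X=1+2\sqrt\eta\,\zeta$ and $\tau=\eta(1-\zeta^2/X)$. The substitution $\zeta\to-\zeta/X$ leaves $\tau$ fixed and sends $X$ to $1/X$. Solving the two resulting equations, we obtain for $\eta>0$
\begin{equation}
\mathcal E(\tau)=\frac{X^{1-j}P(\zeta)+X^jP(-\zeta/X)}{1+X},\qquad
\mathcal M(\tau)=\frac{X^{j+1}P(-\zeta/X)-X^{1-j}P(\zeta)}{\sqrt\eta\,\zeta\,(1+X)} .
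\label{inv}
\end{equation}

Since $n_j=j-1$, Eq.~(\ref{rule}) removes the zero modes from all of $P$ when $j>2N+1$. \emph{For $j>2N+1$, Eq.~(\ref{inv}) evaluated with $I^R$ gives all $2j+1$ form factors exactly.} In particular this holds for every $j\ge2$ and every vertex with $N<\frac12$, and condition (B) is not needed. For causal vertices, the valence region then suffices.

The strict inequality in Eq.~(\ref{rule}) cannot be relaxed. The vertex
\[
\Gamma=\Lambda(\ell^2)\,\epsilon_{\mu_1\dots\mu_j}\frac{\slashed p}{M}\gamma^{\mu_1}\ell^{\mu_2}\cdots\ell^{\mu_j}
\]
has $N=j-1$, so that $2n_j=2N$. Its $\lambda=j$ component is the tensor vertex of Table~\ref{tab} times $(\epsilon_{+1}\cdot\ell)^{j-1}$, and this factor does not depend on $v$. The derivation of Eq.~(\ref{main}) applies to that component and gives
\[
Z_{jj}(0)=-\big\langle(m^2+\ell_\perp^2)(\ell_\perp^2/2)^{j-1}\Lambda^2\big\rangle<0 .
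\]

\subsection{Valence wave function and exchange kernels}

In Refs.~\cite{CJ,MF12,source} the single zero mode is recovered from valence quantities through the angular condition. When $a_1\ne0$ there are three zero modes, and one condition is not enough. The valence wave function nevertheless determines all three. In the rest frame it is
\begin{equation}
\Psi_\lambda(y,\vec\ell_\perp)=\int\frac{dv}{2\pi i}\,\gamma^+\chi_\lambda\gamma^+,\qquad \chi_\lambda=S(\ell)\Gamma_\lambda S(-k).
\end{equation}
Suppose that the whole matrix $\Gamma_\lambda$ is bounded and tends to a limit $\Gamma_\lambda^\infty$, with the rate and analyticity of (B). This is true for all vertices built from Eq.~(\ref{blocks}). By Eq.~(\ref{rot}), $\Gamma^\infty_\lambda$ depends only on $\ell^2$.

The numerator of the integrand is $W(m-\slashed k)\gamma^+$, and $(m-\slashed k)\gamma^+$ does not depend on $v$. Replace $W$ by $(m-\slashed\ell_\perp)\gamma^+\Gamma^\infty_\lambda$. The error in the integrand is bounded by
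\[
C\,\frac{|y|^\delta+\nu^{-\delta}}{\nu\,(1+|yv|)}\le C'\nu^{-1-\delta},
\]
so its integral is continuous at $y=0$. The main term vanishes for $y<0$, when the contour is closed below. For $y>0$ it equals the residue at the spectator pole, where $yv\to0$ as $y\to0$. For $\varepsilon\to0$, the jump $\Psi^0_\lambda=\Psi_\lambda(0^+)-\Psi_\lambda(0^-)$ therefore satisfies
\[
(m+\slashed\ell_\perp)\Psi^0_\lambda=\gamma^+\Gamma_\lambda^\infty(-\ell_\perp^2)\big(m-\tfrac M2\gamma^-+\slashed\ell_\perp\big)\gamma^+ .
\]
Taking the part odd in $\vec\ell_\perp$, we find
\begin{equation}
2a_{|\lambda|}(-\ell_\perp^2)\;t_\lambda\slashed\ell_\perp\gamma^+=\big[(m+\slashed\ell_\perp)\Psi^0_\lambda\big]_{\rm odd}.
\label{end}
\end{equation}
This fixes $a_0$ and $a_1$ on the whole spacelike axis, which is all that Eq.~(\ref{main}) needs. For a causal vertex $\Psi_\lambda(0^-)=0$. \emph{The zero modes are then an explicit quadratic functional of the end-point value of the valence wave function, and they vanish if that value does.}

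We turn finally to the question raised in Ref.~\cite{MF12}. Suppose that, at small $\varepsilon>0$, the vertex solves a ladder Bethe--Salpeter equation,
\begin{equation}
\Gamma_\lambda(\ell)=\sum_r\int\frac{d^4\tilde\ell}{(2\pi)^4}\,K_r\big((\ell-\tilde\ell)^2\big)\,O_r\,\chi_\lambda(\tilde\ell)\,O^r .
\label{BS}
\end{equation}
Here $O_r\otimes O^r$ is $1\otimes1$, $\gamma_5\otimes\gamma_5$ or $\gamma_\mu\otimes\gamma^\mu$. Each $K_r$ is a constant times a product of one or more scalar Feynman propagators, which allows for form factors. We call the solution \emph{regular} if it is causal, obeys (A) and (B), and has $\gamma^+\chi\gamma^+$ absolutely integrable over the slab $0<y<1$. \emph{A regular solution has no zero mode in any element of the plus current.}

To prove this, let $\Theta=t_\lambda^\dagger\gamma^+$. It is an antisymmetrized product of one or two Dirac matrices, so $O^r\Theta O_r=c_r\Theta$ for some numbers $c_r$. Equation~(\ref{BS}) then gives
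\[
\Tr[\Theta\Gamma_\lambda(\ell)]=\sum_rc_r\int\frac{d^4\tilde\ell}{(2\pi)^4}\,K_r\,\Tr[\Theta\chi_\lambda(\tilde\ell)],
\]
and the last trace depends only on $\gamma^+\chi_\lambda\gamma^+$.

Take $0<y<1$. If $\tilde y$ lies outside $[0,1]$, the singularities of $K_r$ and of $\chi$ are all on the same side of the real $\tilde v$ axis, and the $\tilde v$ integral vanishes. Only the slab remains. Now let $y\to0^+$ with $yv\ne0$ fixed. The kernel is bounded, and it tends to zero for each $\tilde y\neq0$ because $|(\ell-\tilde\ell)^2|\to\infty$. Dominated convergence and Eq.~(\ref{adef}) give $a_0=a_1=0$. By Eq.~(\ref{main}), all the zero modes vanish.

\section{Conclusion}

For vertices obeying (A) and (B), the zero modes of the plus current are given exactly by Eq.~(\ref{main}), for any integer spin. The known rule that only the $0\to0$ element is affected is the special case $a_1=0$. A limiting tensor coupling adds zero modes to the $1\to1$ element and, together with a vector coupling, to the $0\to1$ element. The GK form factors must then be corrected by Eq.~(\ref{corr}). For $j\ge2$ and $N<\frac12$ no correction is needed, since the elements of maximal final helicity have no zero modes and determine all the form factors.

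The results concern the impulse approximation with constituent propagators. The closed form does not cover growing vertices, such as a derivative coupling with a constant denominator, nor the non-covariant vertices that depend on the free mass $M_0$~\cite{CJ,Jaus}. For ladder boson exchange we have shown that regular solutions have no zero modes, but the regularity of the solutions is an assumption that we have not proved. The corresponding question for QCD remains open.

\begin{thebibliography}{99}

\bibitem{Dirac} P.~A.~M.~Dirac, Rev. Mod. Phys. \textbf{21}, 392 (1949).

\bibitem{BPP} S.~J.~Brodsky, H.-C.~Pauli and S.~S.~Pinsky, Phys. Rep. \textbf{301}, 299 (1998).

\bibitem{MF97} J.~P.~B.~C.~de~Melo and T.~Frederico, Phys. Rev. C \textbf{55}, 2043 (1997).

\bibitem{MSFS} J.~P.~B.~C.~de~Melo, J.~H.~O.~Sales, T.~Frederico and P.~U.~Sauer, Nucl. Phys. A \textbf{631}, 574c (1998).

\bibitem{BCJ} B.~L.~G.~Bakker, H.-M.~Choi and C.-R.~Ji, Phys. Rev. D \textbf{65}, 116001 (2002).

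\bibitem{GK} I.~L.~Grach and L.~A.~Kondratyuk, Sov. J. Nucl. Phys. \textbf{39}, 198 (1984).

\bibitem{CJ} H.-M.~Choi and C.-R.~Ji, Phys. Rev. D \textbf{70}, 053015 (2004).

\bibitem{MF12} J.~P.~B.~C.~de~Melo and T.~Frederico, Phys. Lett. B \textbf{708}, 87 (2012).

\bibitem{source} J.~P.~B.~C.~de~Melo, A.~N.~da~Silva, C.~S.~Mello and T.~Frederico, \emph{Spin-1 Particles with Light-Front Approach}, arXiv:1504.07175.

\bibitem{M19} J.~P.~B.~C.~de~Melo, \emph{Unambiguous Extraction of the Electromagnetic Form Factors for Spin-1 Particles on the Light-Front}, arXiv:1810.11478.

\bibitem{M23} J.~P.~B.~C.~de~Melo, \emph{Covariant form factors for spin-1 particles}, arXiv:2309.07890.

\bibitem{Jaus} W.~Jaus, Phys. Rev. D \textbf{67}, 094010 (2003).

\bibitem{Choi26} H.-M.~Choi, arXiv:2610.05727.

\bibitem{BGJ} D.~J.~Broadhurst, J.~F.~Gunion and R.~L.~Jaffe, Ann. Phys. (N.Y.) \textbf{81}, 88 (1973).

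\bibitem{Yan} T.-M.~Yan, Phys. Rev. D \textbf{7}, 1780 (1973).

\bibitem{Lorce} C.~Lorc\'e, Phys. Rev. D \textbf{79}, 113011 (2009). The equation number refers to arXiv:0901.4200.

\end{thebibliography}

\end{document}
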